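\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{{\textrm{-}\mathrm{Mod}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\OA}{\mathrm{OA}}
\newcommand{\CA}{\mathrm{CA}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
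\newcommand{\nm}[1]{\langle #1 \rangle}

\title[Dold--Kan correspondence via reduced words]{A short proof of the Dold--Kan correspondence for categories of finite relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li extended the Dold--Kan correspondence to the categories of finite sets and maps preserving a linear order, a cyclic order, a betweenness relation or a separation relation. We give a short proof, valid over every commutative ring. When maps are written as words, the normalized category has an evident basis of reduced words, and one cancellation rule computes all the products that are needed. This yields a complete presentation in all four cases. In the cyclic and separation cases some relations in the original statement are false, and we prove the theorem with the correct ones.
\end{abstract}

\maketitle

\section{Introduction}

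\subsection{Motivation}

Cameron's five highly homogeneous structures give rise to five categories of finite sets, denoted $\OA$, $\CA$, $\BA$, $\SA$ and $\FA$. For the first four, the main theorem of Li \cite[Theorems 1.1 and 4.7]{Li} identifies their representations with those of a much smaller linear category $\K$, described by generators and relations. The case of $\OA$ is the Dold--Kan correspondence, and the case of $\CA$ is a variant of the theorem of Dwyer--Kan on cyclic modules \cite{DK}.

The proof in \cite{Li} uses a generalized Reedy structure, the filtration of representable modules by standard modules from \cite{DLL}, a second filtration for the normalized projectives, and calculations with simplicial identities. The proofs for cyclic modules by Dwyer--Kan, Getzler \cite{Getzler} and Warg \cite{Warg} first treat the larger class of duplicial modules, and then translate the periodicity of the rotation into a condition on normalized complexes.

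The argument below needs none of these steps, and it does not assume the classical correspondence. Its only outside ingredient is Morita's theorem for rings with several objects. We write down a basis of $\K$ and compute how four morphisms act on it. Each relation is then read off from a single word, and the basis shows that no relation is missing.

\subsection{Notations}

Let $k$ be a commutative ring and $[n] = \{1, \ldots, n\}$ for $n \geqslant 1$. We write a map $f: [m] \to [n]$ as the \emph{word} $f(1) f(2) \cdots f(m)$; its target will be clear from the context. The five categories have objects $[n]$ and the following morphisms:
\begin{center}
\begin{tabular}{c|l}
category & morphisms \\ \hline
$\OA$ & weakly increasing words \\
$\CA$ & cyclic shifts of weakly increasing words \\
$\BA$ & words in $\OA$ and their reversals \\
$\SA$ & words in $\CA$ and their reversals \\
$\FA$ & all words
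\end{tabular}
\end{center}
For such a category $\C$, let $G_n$ be the automorphism group of $[n]$, and let $\C\Mod$ be the category of functors $\C \to k\Mod$. Four maps play a special role:
\begin{align*}
d_{n+1} &= 1\,2 \cdots n : [n] \to [n+1], & t_n &= 2 \cdots n\,1 : [n] \to [n], \\
s_{n+1} &= 1\,2 \cdots n\,1 : [n+1] \to [n], & w_n &= n \cdots 2\,1 : [n] \to [n].
\end{align*}

For $S \subseteq \{1, \ldots, n-1\}$, define $u_S \in \OA(n,n)$ by $u_S(i) = i+1$ if $i \in S$ and $u_S(i) = i$ otherwise. The \emph{normalization operator} is
\begin{equation} \label{cube}
\Psi_n = (1 - u_{\{1\}})(1 - u_{\{2\}}) \cdots (1 - u_{\{n-1\}}) = \sum_{S} (-1)^{|S|} u_S.
\end{equation}
It is idempotent by Lemma \ref{basis}. The \emph{normalized category} $\K$ has objects $n \geqslant 1$ and morphisms
\[
\K(m,n) = \Psi_n \, k\C(m,n) \, \Psi_m.
\]
Its identity morphisms $\Psi_n$ are written $1$. For $f \in \C(m,n)$ put $\nm{f} = \Psi_n f \Psi_m$. We abbreviate $\nm{d_n}$, $\nm{s_n}$, $\nm{t_n}$, $\nm{w_n}$ to $\bd_n$, $\bs_n$, $\bt_n$, $\bw_n$, and $\nm{\sigma}$ to $\boldsymbol{\sigma}$ for $\sigma \in G_n$. A $\C$-module $V$ gives a $\K$-module $NV$ with $NV(n) = \Psi_n V(n)$.

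\subsection{Main results}

Consider the following relations for $n \geqslant 1$, in which $\bd_1$, $\bs_1$ and $\bs_2$ are read as $0$:
\begin{gather}
\bd_{n+1} \bd_n = 0, \qquad \bs_n \bs_{n+1} = 0, \tag{R1} \\
\bs_{n+1} \bd_{n+1} + \bd_n \bs_n = 1 + (-1)^n \bt_n, \tag{R2} \\
\bt_n^{\,n} = 1 - \bd_n \bs_n, \tag{R3} \\
\bw_1 = 1, \qquad \bw_n^2 = 1, \qquad \bw_{n+1} \bd_{n+1} = (-1)^n \bd_{n+1} \bw_n, \tag{R4} \\
\bw_2 = \bt_2, \qquad \bw_n \bs_{n+1} = \bt_n^{\,n-1} \bs_{n+1} \bw_{n+1}. \tag{R5}
\end{gather}

\begin{theorem} \label{main}
Let $k$ be a commutative ring and $\C \in \{\OA, \CA, \BA, \SA\}$.
\begin{enumerate}
\item The functor $N: \C\Mod \to \K\Mod$ is an equivalence.

\item The morphisms
\[
\bd_{r+1}^{\epsilon} \, \boldsymbol{\sigma} \, \bs_{r+1}^{\eta} \in \K(r+\eta, \, r+\epsilon) \qquad (r \geqslant 1, \ \sigma \in G_r, \ \epsilon, \eta \in \{0,1\})
\]
form a $k$-basis of $\K$, where $\eta = 1$ is allowed only if $\C \in \{\CA, \SA\}$ and $r \geqslant 2$.

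\item The $k$-linear category $\K$ has the following presentation, with $n \geqslant 2$ for the generators $\bd_n$, $n \geqslant 3$ for $\bs_n$, and $n \geqslant 1$ for $\bt_n$ and $\bw_n$:
\begin{center}
\upshape
\begin{tabular}{c|l|l}
category & generators & relations \\ \hline
$\OA$ & $\bd_n$ & $\bd_{n+1}\bd_n = 0$ \\
$\BA$ & $\bd_n, \bw_n$ & $\bd_{n+1}\bd_n = 0$ and (R4) \\
$\CA$ & $\bd_n, \bs_n, \bt_n$ & (R1)--(R3) \\
$\SA$ & $\bd_n, \bs_n, \bt_n, \bw_n$ & (R1)--(R5)
\end{tabular}
\end{center}
\end{enumerate}
\end{theorem}

\begin{remark} \label{correction}
For $\CA$ and $\SA$, the statement in \cite{Li} has the relation $\bs_{n+1}\bd_{n+1} = 1$ in place of (R2). This cannot hold for any choice of generators, since together with (R1) it gives
\[
1 = \bs_{n+1} \bs_{n+2} \bd_{n+2} \bd_{n+1} = 0
\]
at every object $n \geqslant 2$. Theorem \ref{main} is the corrected statement; Remark \ref{comparison} compares the two item by item. It also shows that the spanning sets of \cite{Li} are bases and that the relations are complete, which the proof there does not address.
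\end{remark}

\begin{remark}
Several ingredients are known. The operator \eqref{cube} is the projector of Dold--Puppe \cite{DP}. Its expansion over a cube is used in \cite[Section 2]{Dyckerhoff} and \cite{LiGraphs}. Applying Morita theory to these idempotents is the strategy of \cite{Li} and of Warg \cite{Warg}, whose abstract correspondence contains statement (1). For the Karoubi operator $\kappa = (-1)^{n-1}\bt_n$, relations (R2) and (R3) are the counterparts of familiar identities on noncommutative differential forms \cite{CQ}; see also \cite{DK, Getzler}. Our contribution is the direct route to (2) and (3) through reduced words and Lemma \ref{products}, which treats rotations and reflections together.
\end{remark}

The same method gives short proofs, for all five categories, of Li's results on finiteness (Corollary \ref{finite}), on homomorphisms between standard modules (Proposition \ref{hom}), and on irreducible modules (Corollary \ref{irreducible}).

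\subsection{Organization and conventions}

Theorem \ref{main} is proved in Sections 2 and 3. Section 4 treats standard modules and is not needed for that proof. The independent part of \cite{Li} on infinite transformation monoids is not considered here. We compose maps from right to left, and omit subscripts that are determined by the context.

\section{Normalization}

In this section $\C$ is any subcategory of $\FA$ containing $\OA$. We find a basis of $\K$, prove the equivalence, and compute products.

\begin{definition}
A word $f: [m] \to [n]$ is \emph{reduced} if no two adjacent letters are equal and each of $1, \ldots, n-1$ occurs in it.
\end{definition}

\begin{lemma} \label{basis}
Let $f \in \C(m,n)$.
\begin{enumerate}
\item If $f(i) = f(i+1)$ for some $i$, then $f \Psi_m = 0$. If $f$ omits a letter $i < n$, then $\Psi_n f = 0$.
\item The operator $\Psi_n$ is idempotent, and the elements $\nm{f}$ with $f$ reduced form a basis of $\K(m,n)$.
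\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adding $i$ to $S$ changes only the value $u_S(i)$, from $i$ to $i+1$. This does not affect $f u_S$ in the first case, nor $u_S f$ in the second. So the terms cancel in pairs.

(2) If $S \neq \varnothing$, then $u_S$ has equal letters in positions $\max S$ and $\max S + 1$, and it omits the letter $\min S$. The first fact gives $u_S \Psi_n = 0$, whence $\Psi_n^2 = \Psi_n$. The two facts together show that no term of
\[
\nm{f} = \sum_{S, T} (-1)^{|S| + |T|} u_S f u_T
\]
with $S \cup T \neq \varnothing$ is reduced. The remaining term is $f$, so the elements $\nm{f}$ with $f$ reduced are linearly independent. They span by (1).
\end{proof}

We use Morita's theorem in the following form, due to Freyd \cite[Theorem 3.1]{Mitchell}. Let $\{Q_n\}$ be a set of finitely generated projective $\C$-modules such that every nonzero module receives a nonzero map from some $Q_n$. Then $V \mapsto \Hom(Q_\bullet, V)$ is an equivalence from $\C\Mod$ to the category of contravariant $k$-linear functors from the full subcategory $\{Q_n\}$ to $k\Mod$.

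\begin{proposition} \label{morita}
The functor $N: \C\Mod \to \K\Mod$ is an equivalence.
\end{proposition}

\begin{proof}
The module $Q_n = k\C(n,-)\Psi_n$ is a summand of a representable module. We have $\Hom(Q_n, V) = \Psi_n V(n)$, and in particular $\Hom(Q_n, Q_m) = \K(m,n)$. Given $V \neq 0$, take the least $n$ with $V(n) \neq 0$. Each $u_S$ with $S \neq \varnothing$ factors in $\OA$ through a smaller object, so it acts on $V(n)$ as zero. Thus $\Psi_n V(n) = V(n) \neq 0$, and Morita's theorem applies.
\end{proof}

Write $g^{(j)}$ for the word obtained from $g$ by deleting its $j$-th letter.

\begin{lemma} \label{products}
Let $g$ be a morphism with source $[n]$. Whenever the maps involved belong to $\C$, one has
\begin{align}
\nm{g}\, \bw_n &= \nm{g w_n}, \qquad \nm{g}\, \bs_{n+1} = \nm{g s_{n+1}}, \label{ws} \\
\nm{g}\, \bt_n &= \nm{g t_n} - \nm{g(2) \cdots g(n)\, g(2)} && (n \geqslant 2), \label{t} \\
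\nm{g}\, \bd_n &= \sum_{j=1}^n (-1)^{n-j} \nm{g^{(j)}} && (n \geqslant 2). \label{d}
\end{align}
\end{lemma}

\begin{proof}
For any morphism $f$ with target $[n]$,
\[
\nm{g}\nm{f} = \sum_S (-1)^{|S|} \nm{g u_S f}.
\]
If $i \in S$ and $i+1 \notin S$, then $u_S(i) = u_S(i+1)$. By Lemma \ref{basis}(1), the term indexed by $S$ then vanishes as soon as the letters $i$ and $i+1$ are neighbours, in either order, somewhere in $f$.

In $w_n$ and $s_{n+1}$ they are neighbours for every $i$, so only $S = \varnothing$ contributes. In $t_n$ they are neighbours for $i \geqslant 2$, which leaves $S = \varnothing$ and $S = \{1\}$. In $d_n$ they are neighbours for $i \leqslant n-2$, which leaves the sets $S = \{i \mid j \leqslant i < n\}$ with $1 \leqslant j \leqslant n$; for these, $g u_S d_n = g^{(j)}$.
\end{proof}

\section{Generators and relations}

In this section $\C$ is one of $\OA$, $\CA$, $\BA$, $\SA$. We list its reduced words and deduce the presentation of $\K$.

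\begin{lemma} \label{normal form}
The reduced morphisms of $\C$ are, without repetition, the maps
\begin{equation} \label{list}
d_{r+1}^{\epsilon} \, t_r^{a} \, s_{r+1}^{\eta} \, w_{r+\eta}^{b} \qquad (0 \leqslant a < r, \ \ \epsilon, \eta, b \in \{0,1\}),
\end{equation}
subject to the following restrictions:
\begin{itemize}
\item $a = \eta = 0$ for $\OA$ and $\BA$, and $b = 0$ for $\OA$ and $\CA$;
\item $\eta = b = 0$ if $r = 1$, and $b = 0$ if $r = 2$ and $\C = \SA$.
\end{itemize}
Moreover, $\nm{d^{\epsilon} t_r^a s^{\eta} w^b} = \bd^{\epsilon} \bt_r^a \bs^{\eta} \bw^b$.
\end{lemma}

\begin{proof}
The set of letters of a reduced word is some $[r]$, and its target is $[r + \epsilon]$ with $\epsilon \in \{0,1\}$. In $\OA$ the word must be $1\,2 \cdots r$. In $\CA$ the occurrences of each letter are cyclically consecutive. So the word is a cyclic shift of $1\,2 \cdots r$, possibly followed by a second copy of its first letter when $r \geqslant 2$. This gives \eqref{list} with $b = 0$. Reversal preserves reducedness, so $\BA$ and $\SA$ add the reversals of these words. The reversals are new unless $r = 1$, or $r = 2$ and $\C = \SA$.

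For the last claim, apply \eqref{t} to $g = d^{\epsilon} t_r^a$ with $a \leqslant r-2$. The second word on the right omits the letter $g(1) = a+1 < r$, so $\nm{g}\bt_r = \nm{g t_r}$. By induction $\nm{d^{\epsilon} t_r^a} = \bd^{\epsilon} \bt_r^a$ for all $a < r$. Now use \eqref{ws}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement (1) is Proposition \ref{morita}. The words \eqref{list} are exactly the words $d^{\epsilon} \sigma s^{\eta}$ indexed as in (2), with $\sigma$ given by the first $r$ letters. By Lemma \ref{normal form} and \eqref{ws}, we have $\nm{d^{\epsilon} \sigma s^{\eta}} = \bd^{\epsilon} \boldsymbol{\sigma} \bs^{\eta}$. So (2) follows from Lemma \ref{basis}. It remains to prove (3).

\medskip
\noindent\textbf{The relations hold.}
Relation (R1) holds since $\K(m,n) = 0$ for $|m-n| \geqslant 2$. As $\bs_2 = \nm{1\,1} = 0$, relations (R2) and (R3) are trivial for $n = 1$. Let $n \geqslant 2$.

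For (R2), apply \eqref{d} to $s_{n+1} = 1\,2 \cdots n\,1$. Deleting a position $j$ with $1 < j < n$ loses the letter $j$. The positions $n+1$, $n$ and $1$ give
\[
\bs_{n+1} \bd_{n+1} = 1 - \nm{d_n s_n} + (-1)^n \bt_n,
\]
and $\nm{d_n s_n} = \bd_n \bs_n$ by \eqref{ws}. For (R3), apply \eqref{t} to $t_n^{n-1} = n\,1 \cdots (n-1)$:
\[
\bt_n^{\,n} = \nm{t_n^{n-1}}\, \bt_n = 1 - \nm{1 \cdots (n-1)\,1} = 1 - \bd_n \bs_n.
\]

For the last relation in (R4), apply \eqref{d} to $w_{n+1}$, where $n \geqslant 1$. Only the deletion of its first letter $n+1$ survives, and this gives $(-1)^n \nm{d_{n+1} w_n} = (-1)^n \bd_{n+1}\bw_n$. The other relations in (R4) and (R5) are identities between maps in $\C$; for instance, both sides of the last one are the word $n \cdots 2\,1\,n$. They pass to $\K$ by \eqref{ws} and the equality $\nm{t_n^{n-1}} = \bt_n^{\,n-1}$.

\medskip
\noindent\textbf{The relations suffice.}
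Let $\K'$ be the category defined by the presentation. The functor $\K' \to \K$ sends the monomials $\bd^{\epsilon} \bt_r^a \bs^{\eta} \bw^b$ listed in Lemma \ref{normal form} to a basis. It is therefore an isomorphism once these monomials span $\K'$.

Let $\A \subseteq \K'$ be the linear subcategory generated by $\bd$ and, when present, $\bs$. For $\OA$ and $\BA$, it is spanned by the identities and the $\bd_n$. For $\CA$ and $\SA$, it contains $\bt$ by (R2). By (R1), $\bs\bd + \bd\bs$ commutes with $\bd$ and $\bs$, so by (R2), $\bt$ anticommutes with both. Hence we can use (R2) to move every $\bs$ to the right of every $\bd$, and by (R1) the monomials $\bd^{\epsilon} \bt_r^a \bs^{\eta}$ with $a \geqslant 0$ and $\epsilon, \eta \in \{0,1\}$ span $\A$. If $a \geqslant r$, then (R3) gives
\[
\bt_r^{\,a} = \bt_r^{\,a-r} \pm \bd_r \bt_{r-1}^{\,a-r} \bs_r,
\]
where the last term is absent for $r \leqslant 2$. By induction on $a$, the monomials with $a < r$ suffice. Since $\bs_2 = 0$, we may take $\eta = 0$ when $r = 1$. This settles $\OA$ and $\CA$.

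For $\BA$ and $\SA$, relations (R4) and (R5) give $\bw \A \subseteq \A \bw$ and $\bw^2 = 1$, so $\K' = \A + \A\bw$. The final factor $\bw$ is unnecessary when $r = 1$, since $\bw_1 = 1$. It is also unnecessary when $r = 2$ and $\C = \SA$, since then $\bw_2 = \bt_2$ is an involution and (R5) gives $\bs_3 \bw_3 = \bs_3$. What remains is the list in Lemma \ref{normal form}.
\end{proof}

\begin{remark} \label{comparison}
We compare the result with the thirteen items of \cite[Theorem 4.7]{Li}, taking $k \neq 0$.

(a) The factors of \eqref{cube} are printed in \cite{Li} in the opposite order. For $n = 3$ that product is the combination of words $123 - 223 - 133 + 333$, whose square is $123 - 223 - 133 + 233 = \Psi_3$. The order in \eqref{cube} gives the idempotent with the properties asserted in \cite[Lemma 4.1]{Li}.

(b) Items (1)--(8) follow from Theorem \ref{main}(2); in item (5) the inequality should read $m > n$. Item (10) says that $\delta_n = \nm{d_n s_n}$ equals $\bd_n \bs_n$, which is a case of \eqref{ws}. Item (13) then follows from (R1). The closing assertion about $\K$, that the top face and degeneracy are stable under automorphisms, also follows from the basis: $\boldsymbol{\sigma}\bd$ is a combination of elements $\bd\boldsymbol{\tau}$, and $\bs\boldsymbol{\sigma}$ is a combination of elements $\boldsymbol{\tau}\bs$.

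(c) Item (9) is the relation discussed in Remark \ref{correction}. In fact
\[
\bs_3 \bd_3 = \nm{1\,2\,1}\,\bd_3 = \nm{2\,1} - \nm{1\,1} + \nm{1\,2} = \bt_2 + 1.
\]
Items (11) and (12), which are derived from (9) in \cite{Li}, fail as well, because
\[
\delta_3^2 - \delta_3 = \bd_3 \bt_2 \bs_3, \qquad \delta_3 \bd_3 - \bd_3 = \bd_3 \bt_2, \qquad \bs_3 \delta_3 - \bs_3 = \bt_2 \bs_3
\]
are basis elements.
\end{remark}

Since Section 2 applies to $\FA$, the finiteness result \cite[Corollary 1.3]{Li} needs no separate argument for that category.

\begin{corollary} \label{finite}
Let $\C$ be any of the five categories. Finitely generated $\C$-modules are noetherian when $k$ is noetherian, and of finite length when $k$ is artinian.
\end{corollary}

\begin{proof}
A reduced word $[m] \to [n]$ has $n \leqslant m+1$, so $\bigoplus_n \K(m,n)$ is a free $k$-module of finite rank. Hence a finitely generated $\K$-module is finitely generated over $k$. Apply Proposition \ref{morita}.
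\end{proof}

\section{Standard modules}

In this section $\C$ is any of the five categories. We recover the explicit descriptions in \cite[Theorems 1.6 and 1.7, Corollary 1.8]{Li} without using mutation graphs.

The \emph{standard module} $\Delta_n$ is the quotient of $k\C(n,-)$ by the span of the non-injective words. For a $kG_n$-module $M$, put $\Delta(M) = \Delta_n \otimes_{kG_n} M$. Let $H_n \leqslant G_n$ be the trivial group for $\OA$ and $\BA$, the group generated by $t_n$ for $\CA$ and $\SA$, and the symmetric group for $\FA$. Its index is $2$ for $\BA$ with $n \geqslant 2$ and for $\SA$ with $n \geqslant 3$, and is $1$ otherwise. Set
\[
M^{\sgn} = \{ v \in M \mid hv = \sgn(h)\, v \text{ for all } h \in H_n \},
\]
where $\sgn$ is the sign of a permutation. This is a $kG_n$-submodule, since $H_n$ is normal.

\begin{proposition} \label{hom}
The $k$-module $\Hom(\Delta_m, \Delta(M))$ is isomorphic to $M$ if $m = n$, to $M^{\sgn}$ if $m = n+1$, and is zero otherwise. In particular, $\Hom(\Delta_{n+1}, \Delta_n)$ is free of rank $[G_n : H_n]$.
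\end{proposition}

\begin{proof}
An injective morphism with source $[n]$ is uniquely a composite $\iota\sigma$ with $\iota$ increasing and $\sigma \in G_n$. Thus $\Delta(M)(m) = \bigoplus_{\iota} \iota \otimes M$, summed over the increasing injections $\iota: [n] \to [m]$. By Lemma \ref{basis}(1), $\Psi_m \iota = 0$ unless $\iota$ is the identity or $d_{n+1}$. As in the proof of \eqref{d}, the class of $\Psi_{n+1} d_{n+1}$ in $\Delta_n$ is
\[
z = \sum_{l=1}^{n+1} (-1)^{n+1-l} \partial_l,
\]
where $\partial_l: [n] \to [n+1]$ is the increasing injection omitting $l$. Hence $N\Delta(M)$ is $M$ in degree $n$, is $z \otimes M \cong M$ in degree $n+1$, and is zero elsewhere.

A homomorphism $\Delta_m \to \Delta(M)$ is an element of $\Delta(M)(m)$ killed by all non-injective morphisms. Such an element is fixed by $\Psi_m$, and for $m = n$ every element qualifies. This settles all cases but $m = n+1$.

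A non-injective word $f \in \C(n+1, -)$ has equal letters in two positions $i < j$. We may take $j = i+1$ for $\OA$ and $\BA$, and either $j = i+1$ or $(i,j) = (1, n+1)$ for $\CA$ and $\SA$; for $\FA$ all pairs are allowed. For each allowed pair, the word
\[
p_{ij} = 1 \cdots (j-1)\; i\; j \cdots n : [n+1] \to [n]
\]
lies in $\C$, and $f = f^{(j)} p_{ij}$ when $f(i) = f(j)$. So it suffices to test the $p_{ij}$. The composite $p_{ij} \partial_l$ is the identity for $l = j$, is the cycle $c = (i, i+1, \ldots, j-1)$ for $l = i$, and is non-injective otherwise. Therefore
\[
p_{ij} (z \otimes v) = \pm \bigl( v + (-1)^{j-i} c v \bigr) = \pm \bigl( v - \sgn(c)\, c v \bigr).
\]
These cycles generate $H_n$, so $z \otimes v$ qualifies exactly when $v \in M^{\sgn}$. Finally, $(kG_n)^{\sgn}$ has a basis consisting of the signed sums over the cosets of $H_n$.
\end{proof}

For $\SA$ and $n = 2$ the rank is $1$, rather than the value $2$ given in \cite{Li}. Indeed, $\SA$ and $\FA$ have the same words of length at most $3$.

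\begin{corollary} \label{irreducible}
Let $k$ be a field and $\lambda$ an irreducible $kG_n$-module. Then $\Delta(\lambda)$ is irreducible if $\lambda^{\sgn} = 0$ (the regular case), and is uniserial of length $2$ otherwise (the singular case). Taking the top of $\Delta(\lambda)$ gives a bijection from the isomorphism classes of pairs $(n, \lambda)$ to those of irreducible $\C$-modules.
\end{corollary}

\begin{proof}
The module $\Delta(\lambda)$ is generated by its value $\lambda$ at $[n]$, so a proper submodule $U$ vanishes in degrees at most $n$. Then $U(n+1)$ is killed by all non-injective morphisms, and the previous proof gives $NU \subseteq z \otimes \lambda^{\sgn}$. If $\lambda^{\sgn} = 0$, it follows that $U = 0$. Otherwise $\lambda^{\sgn} = \lambda$, so $\lambda \otimes \sgn$ is an irreducible representation of the group $G_n/H_n$ of order at most $2$, and $\dim_k \lambda = 1$. Thus there is at most one nonzero proper submodule. The image of a nonzero map $\Delta_{n+1} \to \Delta(\lambda)$ is such a submodule.

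Given an irreducible $\C$-module $L$, take the least $n$ with $L(n) \neq 0$ and an irreducible submodule $\lambda \subseteq L(n)$. The inclusion extends to a surjection $\Delta(\lambda) \to L$. Conversely, the top of $\Delta(\lambda)$ determines $(n, \lambda)$, since its first nonzero value is $\lambda$ in degree $n$.
\end{proof}

\end{document}
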